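\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\title{Minors in locally expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Brief summary of results}

We determine, up to an absolute constant factor, how large a minor is forced by the vertex expansion of small sets. Call a non-empty graph {\em $(s,t)$-locally expanding} if each set $X$ of at most $s$ vertices has at least $t|X|$ neighbors outside $X$. The order $n$ of the graph may be arbitrarily large compared with $s$ and $t$. When $s=\lfloor \alpha n/t\rfloor$, these are the {\em $(t,\alpha)$-expanding} graphs of Krivelevich and Sudakov \cite{KS}. In the following statements, $c$ and $C$ are positive absolute constants.

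\begin{theorem}\label{th1}
Let $s,t\ge 1$, with $s$ an integer. Every $(s,t)$-locally expanding graph has a minor of average degree at least $ct\sqrt s$, and a clique minor of order at least
$$c\,\frac{t\sqrt{s}}{\sqrt{\log (2t)}}.$$
For all $s$ and $t$, both bounds are best possible apart from the value of $c$.
\end{theorem}
This solves the problem on local expansion posed at the end of \cite{KS}.

\begin{theorem}\label{th2}
Let $1\le t\le\alpha n$. Every $(t,\alpha)$-expanding graph on $n$ vertices has a minor of average degree at least $c\sqrt{\alpha nt}$, and a clique minor of order at least $c\sqrt{\alpha nt/\log(2t)}$.
\end{theorem}
The main theorem of \cite{KS} gives average degree $c\alpha^3\sqrt{nt\log t/\log n}$. Theorem \ref{th2} has the right dependence on all three parameters, and its case of constant $\alpha$ answers a question of Krivelevich and Nenadov \cite{KN2}.

\begin{theorem}\label{th3}
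Suppose that all minors of an $n$-vertex graph $G$ have average degree at most $d$. For every $M\ge1$, the vertices of $G$ can be covered by sets of size at most $M$ and of total size at most $1.01n$, so that all but $Cd^2n/M$ edges lie inside one of the sets.
\end{theorem}
This structural statement is the source of the other two. It applies also when $M$ is far below $d^2$, a range that vertex separators cannot reach.

\section{Background}

Graphs are finite and simple, and logarithms are natural. For a vertex set $X$ of $G=(V,E)$, let $N(X)=N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $d(v,X)$ be the number of neighbors of $v$ in $X$, and let $e(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$. A non-empty set is {\em connected} if it induces a connected subgraph. All constants hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

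\subsection{Minors}

A {\em minor} of $G$ is obtained by contracting disjoint connected sets, called {\em branch sets}, to single vertices and then taking a subgraph. We write $d^*(G)$ for the largest average degree of a minor of $G$, and $h^*(G)$ for the largest order of a clique minor. Taking minors does not increase the number of edges, and a graph of average degree $d$ has at least $d^2/2$ edges. Hence
\begin{equation}\label{trivial}
d^*(G)\le\sqrt{2|E(G)|}.
\end{equation}
We will use the theorem of Kostochka \cite{Kos} and Thomason \cite{Tho}: a graph of average degree $d\ge1$ has a clique minor of order $\Omega\big(d/\sqrt{\log(2d)}\big)$.

\subsection{Robust expanders}

Our proofs use cuts made of both vertices and edges, in which one vertex costs as much as $\tau$ edges. Given $\tau>0$, put
$$\partial(X)=\partial_G(X)=\sum_{v\in V\setminus X}\min\{1,\,d(v,X)/\tau\}.$$
Equivalently,
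\begin{equation}\label{mixed}
\partial(X)=\min_{Y\subseteq V\setminus X}\Big(|Y|+\frac1\tau\, e\big(X,V\setminus(X\cup Y)\big)\Big).
\end{equation}
In particular $\partial(X)\le|N(X)|$. Comparing the sums term by term shows that, for disjoint $X$ and $Y$,
\begin{equation}\label{subadd}
\partial_G(X\cup Y)\le\partial_G(X)+\partial_{G-X}(Y),\qquad
\partial_{G-Y}(X)\le\partial_G(X)\le\partial_{G-Y}(X)+|Y|.
\end{equation}

\begin{defin}
Let $0<\eps\le1$ and $\tau>0$. A graph of order $n\ge2$ is {\em $(\eps,\tau)$-robust} if $\partial(X)\ge\eps|X|$ whenever $|X|\le n/2$.
\end{defin}
Essentially this condition appears in the treatment of $K_{s,s'}$-free graphs in \cite{KS}. It places no upper bound on the degrees.

\section{Extremal problems for minors in expanders}

The first link between expansion and minors came from separators. Alon, Seymour and Thomas \cite{AST} showed that an $n$-vertex graph with no $K_h$ minor has a balanced vertex separator of size $O(h^{3/2}\sqrt n)$, and conjectured the bound $O(h\sqrt n)$. Plotkin, Rao and Smith \cite{PRS} obtained $O(h\sqrt{n\log n})$. The conjecture was recently proved by Lin \cite{Lin} and by Conroy, Le and Spalding-Jamieson \cite{CLS}. This settles the case of expansion by a constant factor. A separator has at most $n$ vertices, however, so these theorems cannot produce clique minors of order beyond $\sqrt n$.

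Krivelevich and Sudakov \cite{KS} began the study of large expansion factors. For $(t,\alpha)$-expanding graphs with $t\ge10$ they proved
$$d^*(G)=\Omega\Big(\alpha^3\sqrt{nt\log t/\log n}\Big).$$
They also asked for the asymptotic behavior of $f(s,t)$, the minimum of $h^*(G)$ over all $(s,t)$-locally expanding graphs. The case $s=1$ is the Kostochka--Thomason theorem. For fixed $\alpha$, large $n$ and $t_0(\alpha)\le t\le\sqrt n$, Krivelevich and Nenadov \cite{KN2} found clique minors of order $c(\alpha)\sqrt{nt/\log n}$ in $(t,\alpha)$-expanding graphs, and asked whether $\log n$ can be replaced by $\log t$. Both bounds deteriorate as $\alpha\to0$. For given $s$ and $t$ they say nothing once $n$ is large.

Sharp results are known under assumptions on the distribution of edges. Suppose that $G$ has maximum degree at most $d$, and that at least $\eps d|X|$ edges leave each set $X$ of size at most $n/2$. Li, Xu and Zhou \cite{LXZ}, removing an additional hypothesis from a theorem of Krivelevich and Nenadov \cite{KN1}, showed that then $h^*(G)\ge c(\eps)\sqrt{nd/\log d}$. Building on this, Wang and Yang \cite{WY} proved that $d^*(G)=\Omega(\sqrt{rm})$ if $G$ has average degree $r$ and all its subgraphs of average degree at least $r/2$ have at least $m$ vertices.

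These hypotheses are measured against the maximum or average degree, and local expansion does not imply them. For example, adding the edges of many disjoint cliques to a sparse expander preserves its vertex expansion, while most edges of the new graph may lie in small dense subgraphs.

\section{Our results}

The main result is the following.

\begin{theo}\label{main}
Let $s\ge1$ be an integer, let $t\ge1$, and let $G$ be $(s,t)$-locally expanding. Then
$$d^*(G)=\Omega\big(t\sqrt s\big)\qquad\mbox{and}\qquad h^*(G)=\Omega\Big(t\sqrt{s/\log(2t)}\Big).$$
\end{theo}

Theorem \ref{th2} follows on taking $s=\lfloor\alpha n/t\rfloor\ge\alpha n/(2t)$. Its assumption $t\le\alpha n$ only excludes the case where the expansion condition is vacuous. For $t\ge3$, Lemma \ref{exact} below shows that in Theorem \ref{main} it suffices for $G$ to have at least $s$ vertices and for the sets of size exactly $s$ to expand. Random graphs give matching upper bounds.

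\begin{prop}\label{tight}
For every integer $s\ge1$ and every $t\ge1$ there is an $(s,t)$-locally expanding graph $G$ with $d^*(G)=O(t\sqrt s)$ and $h^*(G)=O\big(t\sqrt{s/\log(2t)}\big)$.
\end{prop}

\begin{coro}
$f(s,t)=\Theta\big(t\sqrt{s/\log(2t)}\big)$, uniformly for $s,t\ge1$.
\end{coro}

A disjoint union of copies of the graph in Proposition \ref{tight}, with $n$ vertices in all, is $(t,\alpha)$-expanding for $\alpha=st/n$ and has the same values of $d^*$ and $h^*$. So the factor $\sqrt\alpha$ in Theorem \ref{th2} cannot be improved either.

We derive Theorem \ref{main} from two results about arbitrary graphs. For $m>0$ let
$$\Lambda_G(m)=\min\Big\{d^*(G)^2,\ h^*(G)^2\log\big(3+h^*(G)^2/m\big)\Big\}.$$
The first result says that, after a small fraction of the vertices is deleted, the graph can be split by deleting a number of edges that does not grow with $n$.

\begin{theo}\label{sep}
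Let $0<\eps\le1$. The vertex set of every graph $G$ of order $n\ge2$ has a partition $A\cup S\cup B$ with
$$|A|,|B|\le 2n/3,\qquad |S|\le\eps n,\qquad e(A,B)=O\big(\eps^{-82}\Lambda_G(n)\big).$$
\end{theo}

We have not optimized the exponent $82$. What matters is that the dependence on $\eps$ is polynomial. This lets us iterate the theorem through any number of scales while losing only a constant factor, and gives the following general form of Theorem \ref{th3}.

\begin{theo}\label{cover}
Let $0<\delta\le1$ and $M\ge1$. The vertex set of every graph $G$ of order $n$ is a union of sets $U_1,\dots,U_k$, each of size at most $M$, such that $\sum_i|U_i|\le(1+\delta)n$ and the number of edges contained in no $U_i$ is $O\big(\delta^{-82}\Lambda_G(M)\,n/M\big)$.
\end{theo}

Section \ref{s-robust} constructs large minors in robust expanders. Theorems \ref{sep} and \ref{cover} are deduced in Section \ref{s-sep}. Section \ref{s-local} contains the proofs of Theorem \ref{main} and Proposition \ref{tight}, and Section \ref{s-final} discusses the range $t<1$ and some questions.

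\section{Minors in robust expanders}\label{s-robust}

The goal of this section is the following theorem.

\begin{theo}\label{robust}
There is an absolute constant $\eps_0>0$ such that, for $0<\eps\le\eps_0$ and $\tau>0$, every $(\eps,\tau)$-robust graph $G$ of order $n$ satisfies
$$d^*(G)\ge\eps^{40}\sqrt{\tau n}\qquad\mbox{and}\qquad h^*(G)\ge\eps^{41}\sqrt{\tau n/\log(\tau+3)}.$$
\end{theo}

We first find connected sets with large neighborhoods, and then join them by random walks. This plan was used for jumbled graphs in \cite{KS} and developed for edge expanders in \cite{KN1,LXZ}. In particular, we take from \cite{LXZ} the use of nested expanding subgraphs and of neighborhoods with bounded overlap.

The additional difficulty here is that the degrees may be irregular and much larger than $\tau$. We select a degree scale $\Delta$ at which two effects cancel. Up to powers of $\eps$, the random walk is slowed down by a factor $\Delta/\tau$, while a connected set can be made to have $\Delta$ neighbors per vertex.

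Since $\tau$ stays fixed, we write {\em $\eps$-robust} for $(\eps,\tau)$-robust. We denote by $X^r$ the set of vertices within distance $r$ of $X$.

\begin{lemma}\label{dist}
In an $\eps$-robust graph of order $n$, any two sets of size at least $x>0$ are at distance at most $4\eps^{-1}\log(n/x)$. In particular, the graph is connected.
\end{lemma}

\begin{pf}
Let $|X|\ge x$. We have $|X^{r+1}|\ge(1+\eps)|X^r|$ as long as $|X^r|\le n/2$. So the least $r$ with $|X^r|>n/2$ satisfies $(1+\eps)^r\le n/x$, and hence $r\le2\eps^{-1}\log(n/x)$. Two sets with more than $n/2$ vertices intersect.
\end{pf}

Let $G=(V,E)$ be $\eps$-robust and let $W\subseteq V$. A set $U\subseteq V\setminus W$ is a {\em core for $W$} if $G[U]$ is $(\eps/8)$-robust and $D=V\setminus(U\cup W)$ satisfies
\begin{equation}\label{coredef}
\partial_{G-W}(D)\le\eps|D|/8\qquad\mbox{and}\qquad |D|\le8|W|/\eps.
\end{equation}
Thus $V$ is a core for the empty set, and a core for $W$ misses at most $9|W|/\eps$ vertices of $G$.

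\begin{lemma}\label{core}
Let $G$ be $\eps$-robust of order $n$, let $U_0$ be a core for $W_0$, and let $T\subseteq U_0$. If $W=W_0\cup T$ has at most $\eps n/100$ vertices, then there is a core $U\subseteq U_0$ for $W$, and $|U|\ge0.9n$.
\end{lemma}

\begin{pf}
We first check that $\partial(X)\ge\eps|X|/4$ whenever $|X|\le2n/3$. We may assume $|X|>n/2$. Let $Y$ attain the minimum in (\ref{mixed}), and put $R=V\setminus(X\cup Y)$. Then $\partial(X)\ge|Y|$, and also $\partial(X)\ge\partial(R)\ge\eps|R|$. Hence $2\partial(X)\ge\eps(n-|X|)\ge\eps|X|/2$.

By (\ref{subadd}), the set $V\setminus(U_0\cup W_0)$ satisfies (\ref{coredef}) for $W$. Extend it to a maximal set $D\subseteq V\setminus W$ satisfying (\ref{coredef}), and let $U=V\setminus(W\cup D)$. Then $U\subseteq U_0$ and $|U|\ge0.9n>1$.

Suppose that some $X\subseteq U$ with $|X|\le|U|/2$ has $\partial_{G[U]}(X)<\eps|X|/8$. The set $D'=D\cup X$ satisfies $\partial_{G-W}(D')\le\eps|D'|/8$ and $|D'|\le2n/3$. Therefore
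$$\eps|D'|/4\le\partial_G(D')\le\eps|D'|/8+|W|.$$
So $D'$ satisfies (\ref{coredef}), against the maximality of $D$.
\end{pf}

We will often {\em remove} sets from a robust graph one at a time. This means that each set is chosen inside the current core, which is then updated by Lemma \ref{core}. The removed sets are thus disjoint, and the cores are nested.

The next lemma is a variant of Alon's inequality \cite{Alon} between vertex expansion and the spectral gap. For $f:V\to\mathbb R$ write ${\cal E}(f)=\sum_{uv\in E}(f(u)-f(v))^2$ and $\|f\|^2=\sum_vf(v)^2$.

\begin{lemma}\label{gap}
If $G$ is $\eps$-robust and $\sum_vf(v)=0$, then ${\cal E}(f)\ge\eps^2\tau\|f\|^2/6$.
\end{lemma}

\begin{pf}
First let $g\ge0$ be supported on at most half of the vertices. Put $\theta=1+\eps/2$ and $S_x=\{v:g(v)^2>x\}$. By (\ref{mixed}), for every $x>0$,
$$\eps|S_{\theta x}|\le|S_x|-|S_{\theta x}|+\frac1\tau e(S_{\theta x},V\setminus S_x).$$
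Integrate over $x>0$ and multiply by $\theta$. Writing each edge as $uv$ with $g(u)\ge g(v)$, we get
$$\eps\|g\|^2\le\frac\eps2\|g\|^2+\frac1\tau\sum_{uv\in E}\max\{0,\,g(u)^2-\theta g(v)^2\}.$$
Since $a^2\le\theta b^2+(1+2/\eps)(a-b)^2$ for all real $a,b$, the last sum is at most $3{\cal E}(g)/\eps$. Hence ${\cal E}(g)\ge\eps^2\tau\|g\|^2/6$.

Now let $m$ be a median of $f$, and apply this to the positive and negative parts $g_+,g_-$ of $f-m$. The lemma follows from ${\cal E}(f)\ge{\cal E}(g_+)+{\cal E}(g_-)$ and $\|g_+\|^2+\|g_-\|^2=\|f-m\|^2\ge\|f\|^2$.
\end{pf}

We can now find small connected sets that meet many given sets. The idea of completing a random walk by shortest paths to the sets it misses is from \cite[Lemma 3.1]{KN1}; see also \cite{WY}.

\begin{lemma}\label{hit}
Let $G$ be $\eps$-robust of order $n$, and suppose that $G-Z$ has maximum degree at most $\Delta$ for some set $Z$ with $|Z|\le\eps n/100$. Let $X_1,\dots,X_k$ be vertex sets of size at least $\sigma>0$, and put $q=\Delta n/(\eps^3\tau\sigma)$.
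\begin{itemize}
\item[(i)] Some connected set of size $O(q)$ meets at least $k/2$ of the sets $X_i$.
\item[(ii)] For every $L\ge1$, some connected set of size $O(Lq+ke^{-L}/\eps)$ meets all the sets $X_i$.
\end{itemize}
\end{lemma}

\begin{pf}
Let $U$ be a core for $Z$. Match the vertices of $V\setminus U$ to distinct vertices of $U$, always choosing a closest available pair. When $j$ vertices of $V\setminus U$ are unmatched, at least $0.8n\ge j$ vertices of $U$ are unmatched as well. By Lemma \ref{dist}, the next pair is then at distance at most $4\eps^{-1}\log(n/j)$. For $u\in U$, let $Q_u$ be the vertex set of a shortest path from $u$ to its partner, or $\{u\}$ if $u$ has none. Then
$$\sum_{u\in U}|Q_u|\le n+\frac4\eps\sum_{j=1}^n\log\frac nj\le\frac{5n}\eps.$$

Let ${\cal L}$ be the Laplacian matrix of $G[U]$, and put $P=I-{\cal L}/(2\Delta)$. This matrix is symmetric, stochastic and positive semidefinite. By Lemma \ref{gap} applied to $G[U]$, its second eigenvalue is at most $1-\gamma$, where $\gamma=\eps^2\tau/(768\Delta)$. In particular $\gamma\le1$. Let $v_0,\dots,v_\ell$ be the random walk with transition matrix $P$, where $v_0$ is uniform in $U$ and $\ell=\lceil2Ln/(\gamma\sigma)\rceil$. The set $T=\bigcup_jQ_{v_j}$ is connected. Each $v_j$ is uniform in $U$, so $\mathbb E|T|\le6(\ell+1)/\eps=O(Lq)$.

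We recall the standard estimate for avoiding a set $Y\subseteq U$ of size $\mu|U|$. If $f$ vanishes on $Y$, then by the Cauchy--Schwarz inequality
$$\langle f,Pf\rangle\le(1-\gamma)\|f\|^2+\gamma\frac{\langle f,{\bf 1}\rangle^2}{|U|}\le(1-\gamma\mu)\|f\|^2.$$
So the principal submatrix $P'$ indexed by $U\setminus Y$ has norm at most $1-\gamma\mu$. The walk avoids $Y$ with probability $\langle{\bf 1},(P')^\ell{\bf 1}\rangle/|U|\le(1-\mu)e^{-\gamma\mu\ell}$.

Given $X\subseteq V$, apply this to $Y=\{u\in U:Q_u\cap X\ne\emptyset\}$. Every vertex of $G$ is an end of one of the paths, so $|Y|\ge|X|/2$. Also $U\setminus Y\subseteq V\setminus X$. It follows that
\begin{equation}\label{miss}
\Pr[T\cap X=\emptyset]\le\min\Big\{1,\frac{2|V\setminus X|}{n}\Big\}\,e^{-L|X|/\sigma}.
\end{equation}
For (i), take $L=3$. By Markov's inequality, $T$ misses more than $k/2$ sets with probability at most $2e^{-3}$, and $|T|>2\,\mathbb E|T|$ with probability at most $1/2$. So some outcome has neither property.

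For (ii), fix $X=X_i$ and let $r_0$ be the least $r$ with $|X^r|>n/2$. For $r<r_0$ we have $|X^r|\ge(1+\eps r)\sigma$, so (\ref{miss}) shows that $T$ misses $X^r$ with probability at most $e^{-L}(1+\eps)^{-r}$. For $r\ge r_0$, the set $V\setminus X^r$ contains $V\setminus X^{r+1}$ and all its neighbors, and so $|V\setminus X^{r+1}|\le|V\setminus X^r|/(1+\eps)$. In this range $T$ therefore misses $X^r$ with probability at most $e^{-L}(1+\eps)^{r_0-r}$. Thus
$$\mathbb E\,{\rm dist}(T,X)=\sum_{r\ge0}\Pr[T\cap X^r=\emptyset]\le4e^{-L}/\eps.$$
Adding to $T$ a shortest path to each $X_i$ gives a connected set whose expected size is as required.
\end{pf}

The following lemma selects the degree scale.

\begin{lemma}\label{scale}
Let $0<\eps<1$ and let $G$ be a graph of order $n$. There are an integer $\Delta\ge1$, a set $Z$ of at most $\eps^2n$ vertices, and a spanning subgraph $F$ of $G$ of maximum degree at most $\Delta$, such that $F$ contains $G-Z$ and more than $\eps^2n$ vertices have degree at least $\Delta-1$ in $F$.
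\end{lemma}

\begin{pf}
Let $F_0$ be the spanning subgraph with no edges. For $j\ge1$, extend $F_{j-1}$ to a maximal subgraph $F_j$ of maximum degree at most $j$. Let $Z_j$ be the set of vertices of degree exactly $j$ in $F_j$. By maximality, every edge of $G$ outside $F_j$ meets $Z_j$. As $Z_0=V$ and $Z_n=\emptyset$, there is a least $\Delta\ge1$ with $|Z_\Delta|\le\eps^2n$. Take $F=F_\Delta$ and $Z=Z_\Delta$. The vertices of $Z_{\Delta-1}$ have degree at least $\Delta-1$ in $F$.
\end{pf}

In the rest of the section $\eps\le\eps_0$, where $\eps_0$ is small enough for the numerical inequalities below to hold.

\begin{lemma}\label{seeds}
Let $G$ be $\eps$-robust of order $n$, and let $\Delta,Z,F$ be given by Lemma \ref{scale}. Let $h$ be an integer with $\eps^{-5}\le h\le\eps^8n$, and put $w=\min\{h,\Delta\}$. Then there are disjoint connected sets $B_1,\dots,B_h,U$ such that $|U|\ge n/2$, the graph $G[U]$ is $(\eps/64)$-robust, and
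$$|N_F(B_i)\cap U|\ge\eps^{15}wn/h\qquad\mbox{for every }i.$$
\end{lemma}

\begin{pf}
{\em Case 1: $\Delta<\eps^{-5}$.} Let $G_1$ be the subgraph induced by a core for $Z$. It is an $(\eps/8)$-robust subgraph of $F$ with at least $0.9n$ vertices. Put $k=\lceil16\eps^{-6}h\rceil$ and $\ell=\lceil\eps^8n/h\rceil$, so that $k\ell\le34\eps^2n$. Since cores are connected, we can remove from $G_1$, one at a time, connected sets $B_1,\dots,B_k$ of size $\ell$.

Let $W$ be their union, $U$ the final core, and $D=V(G_1)\setminus(U\cup W)$. Then $|U|\ge0.81n$, the graph $G[U]$ is $(\eps/64)$-robust, and
$$\frac\eps8(|W|+|D|)\le\partial_{G_1}(W\cup D)\le|N_F(W)\cap U|+\partial_{G_1-W}(D)\le|N_F(W)\cap U|+\frac\eps{64}|D|.$$
Hence $\sum_i|N_F(B_i)\cap U|\ge\eps k\ell/8$. Each term is at most $\Delta\ell$, so at least $\eps k/(16\Delta)\ge h$ terms are at least $\eps\ell/16$. As $w<\eps^{-5}$, we have $\eps\ell/16\ge\eps^{15}wn/h$, and we keep $h$ of the corresponding sets.

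\smallskip
{\em Case 2: $\Delta\ge\eps^{-5}$.} Put
$$x=\lceil\eps^8wn/h\rceil\le2\eps^8wn/h\qquad\mbox{and}\qquad y=\frac{2hx}{\eps^3n}\ge2\eps^5w\ge1.$$
We remove from $G$, one at a time, connected sets $B_1,\dots,B_{2h}$ of size at most $9\eps^6n/h$. With each $B_i$ we record a set $X_i$ of exactly $x$ vertices, each having an $F$-neighbor in $B_i$. At most $18\eps^6n$ vertices are removed in all, so every core misses at most $162\eps^5n\le\eps^4n$ vertices.

We describe one iteration. Call a vertex {\em full} if it lies in at least $y$ of the sets recorded so far. There are at most $2hx/y=\eps^3n$ full vertices. Let $U$ be the current core and let $A$ consist of its non-full vertices, so that $|V\setminus A|\le2\eps^3n$. Let $H$ be the set of vertices of $U$ with at least $\Delta/2$ $F$-neighbors in $A$. More than $\eps^2n$ vertices have $F$-degree at least $3\Delta/4$, and at most $4|V\setminus A|$ vertices have $\Delta/4$ or more $F$-neighbors outside $A$. Therefore
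$$|H|\ge\eps^2n-8\eps^3n-\eps^4n\ge\eps^2n/2.$$

Define an auxiliary graph on $H$ by joining two vertices if their distance in $G[U]$ is at most $\eps^{-2}-2$. It has a component $H'$ with $|H'|\ge|H|/2$. Otherwise its components could be divided into two groups, each with at least $|H|/4\ge\eps^2n/8$ vertices. By Lemma \ref{dist}, the two groups would be at distance at most $32\eps^{-1}\log(8/\eps^2)\le\eps^{-2}-2$ in $G[U]$, which is impossible.

We now grow a connected set $B\subseteq U$, starting from one vertex of $H'$. Let $Y$ denote the set of vertices of $A$ with an $F$-neighbor in the current set $B$. Call $v\in H'$ {\em spent} if it has at least $\Delta/4$ $F$-neighbors in $Y$. The starting vertex is spent. While $|Y|<x$, the number of spent vertices is at most $4|Y|<8\eps^8n<|H'|$. So some unspent $v\in H'$ is joined in the auxiliary graph to a spent vertex. A spent vertex is within distance two of $B$ in $G[U]$, and thus $v$ is within distance $\eps^{-2}$ of $B$. Add to $B$ a shortest path to $v$ in $G[U]$. This enlarges $B$ by at most $\eps^{-2}$ vertices and $Y$ by at least $\Delta/4$ vertices.

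Initially $|Y|\ge\Delta/2$, so we reach $|Y|\ge x$ after at most $4x/\Delta\le8\eps^8n/h$ steps. At that point $|B|\le1+8\eps^6n/h\le9\eps^6n/h$. We remove $B$ and record any $x$ vertices of $Y$. This completes the iteration.

Let $U$ be the final core. A full vertex is never recorded again, so each vertex lies in at most $y+1\le2y$ sets $X_i$. Hence
$$\sum_{i=1}^{2h}|X_i\setminus U|\le2y\eps^4n=4\eps hx,$$
and at most $8\eps h\le h$ indices have $|X_i\setminus U|>x/2$. Each of the other indices satisfies $|N_F(B_i)\cap U|\ge x/2\ge\eps^{15}wn/h$, and we keep $h$ of them.
\end{pf}

\begin{pf}[Proof of Theorem \ref{robust}]
We treat the two bounds in parallel, taking $L=1$ for the first and $L=\log(\tau+3)$ for the second. Let
$$h=\big\lfloor\eps^{34}\sqrt{\tau n/L}\big\rfloor.$$
If $h<\eps^{-5}$, then the claimed bound is at most $1$, and it holds because $G$ has an edge. So assume $h\ge\eps^{-5}$. It suffices to prove $d^*(G)\ge\eps^2h$, respectively $h^*(G)\ge\eps^2h$. Robustness applied to a single vertex gives $\eps\tau\le n$, and hence $h\le\eps^8n$. Take $\Delta,Z,F$ from Lemma \ref{scale}.

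For the first bound we may assume $\Delta\le h$, since otherwise $F$ has average degree at least $\eps^2h$. For the second bound we may assume $\tau\le\sqrt n$. Indeed, otherwise $\log(2n)\le3\log(\tau+3)$, and the second bound follows from the first by the Kostochka--Thomason theorem.

Let $B_1,\dots,B_h,U_0$ be given by Lemma \ref{seeds}. Put $w=\min\{h,\Delta\}$, $\sigma=\eps^{15}wn/h$ and $X_i=N_F(B_i)\cap U_0$, so that $|X_i|\ge\sigma$. The sets $B_i$ are disjoint and $F$ has maximum degree at most $\Delta$, so each vertex lies in at most $w$ sets $X_i$.

We remove from $G[U_0]$, one at a time, connected sets $T_1,\dots,T_h$ with
\begin{equation}\label{budget}
|T_j|\le\eps^{17}n/h.
\end{equation}
Every core $U$ in this process, including the last one, satisfies $|U_0\setminus U|\le576\eps^{16}n\le\eps^{15}n/4$. Consequently $\sum_i|X_i\setminus U|\le h\sigma/4$. Call $i$ {\em live} if $|X_i\cap U|\ge\sigma/2$. At least $h/2$ indices are live at all times. Moreover $G[U]$ is $(\eps/512)$-robust and has at least $n/3$ vertices. So Lemma \ref{hit} applies to $G[U]$, with $Z\cap U$ as the exceptional set and with the sets $X_i\cap U$ for live $i$. We choose the next set $T_j$ as follows.

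Suppose first that $\Delta\le h$. Then $w=\Delta$, and the parameter $q$ in Lemma \ref{hit} is
$$O\Big(\frac{\Delta n}{\eps^3\tau\sigma}\Big)=O\big(\eps^{-18}h/\tau\big).$$
For the first bound, use part (i) to get a set $T_j$ meeting $X_i$ for at least half of the live $i$. For the second, use part (ii) to get a set $T_j$ meeting $X_i$ for all live $i$, and note that $e^{-L}\le1/\tau$. In both cases $|T_j|=O(\eps^{-18}Lh/\tau)=O(\eps^{50}n/h)$, which gives (\ref{budget}).

Suppose next that $\Delta>h$. This occurs only for the second bound, and now $\sigma=\eps^{15}n$. Choose $\lceil2\eps^{-15}\log(2n)\rceil$ independent uniform vertices of $U$. For each live $i$ they miss $X_i$ with probability at most $1/(2n)$, so some choice meets all these sets. Joining the chosen vertices by shortest paths in $G[U]$ gives, by Lemma \ref{dist}, a connected set $T_j$ of size $O(\eps^{-16}\log^2n)=O(\eps^{-16}n^{1/4})$. Since $\tau\le\sqrt n$, we have $\eps^{17}n/h\ge\eps^{-17}n^{1/4}$, and (\ref{budget}) holds again.

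To obtain the first bound, contract all the sets $B_i$ and $T_j$. Each $T_j$ is adjacent to at least $h/4$ sets $B_i$, so the resulting minor on $2h$ vertices has average degree at least $h/4$.

To obtain the second, let $I$ be the set of indices that are live at the end. The cores are nested, so these indices were live throughout, and $T_j$ is adjacent to $B_i$ for all $i,j\in I$. The sets $B_i\cup T_i$ with $i\in I$ are therefore disjoint, connected and pairwise adjacent. They form a clique minor of order $|I|\ge h/2$.
\end{pf}

\section{Separators and covers}\label{s-sep}

A graph without large minors has no large robust subgraph. We use this to split it once, and then repeatedly.

\medskip
\begin{pf}[Proof of Theorem \ref{sep}]
We may assume that $G$ has an edge. At the cost of changing the implied constant, we may also assume that $\eps$ is below a small absolute constant. Write $d=d^*(G)$, $h=h^*(G)$ and $\tau=\eps^{-83}\Lambda_G(n)/n$.

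We claim that no subgraph with at least $2n/3$ vertices is $(\eps,\tau)$-robust. Suppose one is. If $\Lambda_G(n)=d^2$, then Theorem \ref{robust} gives $d^2\ge\frac23\eps^{80}\tau n>d^2$, a contradiction. Otherwise $\tau=\eps^{-83}y\log(y+3)$, where $y=h^2/n$. Then $\tau+3\le\eps^{-83}(y+3)^2$, so $\log(\tau+3)\le(83\log(1/\eps)+2)\log(y+3)$. Now Theorem \ref{robust} gives
$$h^2\ge\frac{2\eps^{82}\tau n}{3\log(\tau+3)}\ge\frac{2h^2}{3\eps\,(83\log(1/\eps)+2)}>h^2,$$
again a contradiction.

Let $A_0$ be a maximal set with $|A_0|\le n/3$ and $\partial(A_0)\le\eps|A_0|$. The graph $G-A_0$ has at least two vertices and is not robust. So it has a non-empty set $X$ with $|X|\le(n-|A_0|)/2$ and $\partial_{G-A_0}(X)<\eps|X|$. Put $A=A_0\cup X$. Then $|A|\le2n/3$, and $\partial(A)\le\eps|A|$ by (\ref{subadd}). The maximality of $A_0$ gives $|A|>n/3$. By (\ref{mixed}), the set $V\setminus A$ has a partition $S\cup B$ with $|S|+e(A,B)/\tau\le\eps n$. Thus $|S|\le\eps n$ and $e(A,B)\le\eps\tau n=\eps^{-82}\Lambda_G(n)$.
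\end{pf}

The next proof follows the recursive construction of divisions used by Frederickson \cite{Fre}, except that edges may now be lost.

\medskip
\begin{pf}[Proof of Theorem \ref{cover}]
For $j\ge0$ put
$$M_j=(4/3)^jM\qquad\mbox{and}\qquad\eps_j=\frac{\delta}{12(j+1)^2},$$
and choose $J\ge0$ with $n\le M_{J+1}$. We maintain a list of sets, called {\em pieces}, that covers $V$. It starts with the single piece $V$. We perform rounds $j=J,J-1,\dots,0$, and before round $j$ all pieces will have size at most $M_{j+1}$.

In round $j$, apply Theorem \ref{sep} with $\eps_j$ to $G[U]$ for every piece $U$ with $|U|>M_j$. Replace $U$ by the two pieces $A\cup S$ and $B\cup S$. Each has size at most $(\frac23+\frac1{12})|U|\le M_j$. After round $0$, all pieces therefore have size at most $M$.

Round $j$ multiplies the total size of the pieces by at most $1+\eps_j$. Since $\sum_j\eps_j\le\delta/6$, the total size never exceeds $e^{\delta/6}n\le(1+\delta)n$. In particular, at most $2n/M_j$ pieces are split in round $j$.

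When $U$ is split, every edge inside $U$ stays inside a new piece, except for the edges between $A$ and $B$. Also $\Lambda_{G[U]}(|U|)\le\Lambda_G(M)$. So the number of edges contained in no final piece is
$$O\Big(\sum_{j\ge0}\frac{n}{M_j}\,\eps_j^{-82}\Lambda_G(M)\Big)
=O\Big(\delta^{-82}\Lambda_G(M)\frac nM\sum_{j\ge0}(j+1)^{164}(3/4)^j\Big).$$
The last series converges.
\end{pf}

\section{Minors in locally expanding graphs}\label{s-local}

We now prove Theorem \ref{main} and Proposition \ref{tight}. To find a set of size at most $s$ that fails to expand, we look inside a piece of size at most $st/2$.

\medskip
\begin{pf}[Proof of Theorem \ref{main}]
The graph $G$ has an edge, so we may assume $st\ge2$. Let $n$ be its order, and apply Theorem \ref{cover} with $M=st/2$ and $\delta=1/20$. Call an edge {\em lost} if it lies inside no piece. We claim that more than $tn/200$ edges are lost.

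Suppose not. Call a vertex {\em good} if it belongs to exactly one piece and is incident with at most $t/4$ lost edges. At most $n/20$ vertices fail the first condition, and at most $n/25$ fail the second. So at least $0.9n$ vertices are good, while the pieces have total size at most $1.05n$. Hence there is a non-empty piece $U$ whose set $A$ of good vertices has size at least $6|U|/7$. Every edge from $A$ to $V\setminus U$ is lost, so each vertex of $A$ has at most $t/4$ neighbors outside $U$.

If $|A|\le s$, then
$$|N(A)|\le|U\setminus A|+t|A|/4\le|A|/6+t|A|/4<t|A|.$$
If $|A|>s$, then any $X\subseteq A$ of size $s$ satisfies
$$|N(X)|\le|U|+ts/4\le3ts/4<t|X|.$$
Both cases contradict local expansion, and the claim follows.

Comparing the claim with the bound in Theorem \ref{cover}, we get $\Lambda_G(M)=\Omega(tM)$. This gives $d^*(G)^2=\Omega(st^2)$. It also gives $y\log(3+y)=\Omega(t)$ for $y=h^*(G)^2/M$. Either $y\ge t$, or $\log(3+y)\le\log(3+t)$. In both cases $y=\Omega(t/\log(2t))$, that is, $h^*(G)^2=\Omega(st^2/\log(2t))$.
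\end{pf}

For the construction we use a standard observation.

\begin{lemma}\label{exact}
Let $t\ge1$. Suppose that $G$ has at least $s$ vertices and that $|N(X)|\ge3ts$ for every set $X$ of size exactly $s$. Then $G$ has an $(s,t)$-locally expanding induced subgraph.
\end{lemma}

\begin{pf}
Let $D$ be a maximal set with $|D|<s$ and $|N(D)|\le t|D|$. Suppose that a set $X$ of size at most $s$ has $|N_{G-D}(X)|<t|X|$. Then $D'=D\cup X$ has $|N(D')|<t|D'|$, and so $s\le|D'|<2s$ by maximality. A subset of $D'$ of size $s$ then has fewer than $2ts+s\le3ts$ external neighbors, a contradiction. Thus $G-D$ is as required.
\end{pf}

The bound on clique minors below is a first moment argument of the kind used in \cite{BCE,FKO}.

\medskip
\begin{pf}[Proof of Proposition \ref{tight}]
Let $K$ be a large absolute constant. Put $m=\lceil Kst\rceil$, $p=1/(2s)$ and $r=mp\ge Kt/2$, and consider the binomial random graph $\Gamma=G_{m,p}$.

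For a fixed set $X$ of size $s$, the variable $|N(X)|$ is binomial with mean at least $(m-s)(1-e^{-1/2})\ge m/3$. By Chernoff's inequality, it is below $m/6$ with probability at most $e^{-m/24}$. There are at most $(em/s)^s\le e^{m/48}$ such sets. So with probability at least $0.9$, all of them have at least $m/6\ge3ts$ external neighbors.

With probability at least $1/2$, the graph $\Gamma$ has at most $m^2p=O(st^2)$ edges. In that case $d^*(\Gamma)=O(t\sqrt s)$ by (\ref{trivial}).

Finally, let $h=\lceil4m\sqrt{p/\log r}\rceil=O\big(t\sqrt{s/\log(2t)}\big)$. A $K_h$ minor yields a forest consisting of $h$ pairwise adjacent trees. A forest is determined by declaring each vertex to be unused, a root, or the child of a specified vertex. So the expected number of forests in $\Gamma$ is at most $(2+r)^m$. In a fixed forest with $h$ trees, at least $h/2$ trees have at most $2m/h$ vertices. Two such trees are non-adjacent with probability at least
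$$(1-p)^{4m^2/h^2}\ge e^{-8pm^2/h^2}\ge r^{-1/2}.$$
There are at least $h^2/16\ge mr/\log r$ such pairs. The corresponding events are mutually independent, and independent of the presence of the forest. Hence
$$\Pr[h^*(\Gamma)\ge h]\le(2+r)^m\exp\big(-m\sqrt r/\log r\big)\le0.1,$$
as $K$ is large.

Some outcome has all three properties, and Lemma \ref{exact} provides the required subgraph.
\end{pf}

\section{Concluding remarks}\label{s-final}

Theorem \ref{main} covers all expansion factors $t\ge1$. For $0<t<1$, the bound $h^*(G)=\Omega(t\sqrt s)$ is a consequence of the recent optimal separator theorem. Lin \cite{Lin} (see also \cite{CLS}) proved that, for $h\ge3$, every $m$-vertex graph with no $K_h$ minor has a set of at most $8h\sqrt m$ vertices whose deletion leaves components of size at most $2m/3$. As usual, these components can be grouped into two parts of size at most $2m/3$.

Suppose that an $(s,t)$-locally expanding graph of order $n$ has no $K_h$ minor, where $3\le h\le t\sqrt s/1000$. Run the proof of Theorem \ref{cover} with these separators, $M=s$ and $\eps_j=8h/\sqrt{M_j}$. No edge is lost and $\sum_j\eps_j\le0.06t$, so the pieces have total size at most $(1+t/10)n$. At least $(1-t/10)n$ vertices lie in only one piece. By averaging, in some piece $U$ the set $A$ of such vertices satisfies $|U\setminus A|<t|A|$. Since $N(A)\subseteq U\setminus A$, this is a contradiction. It follows that $d^*(G)=\Omega(t\sqrt s)$ for every $t>0$.

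The theorem of Wang and Yang \cite{WY} can also be read off from Theorem \ref{cover}. If $G$ has average degree $r>0$, take $\delta=1/4$ and $M=Cd^*(G)^2/r$ with $C$ large. At most a quarter of the edges are lost, so some piece spans a subgraph of average degree at least $r/2$ on at most $M$ vertices. As shown in \cite{WY}, this in turn gives the bounds of \cite{KS} for jumbled, $K_{s,s'}$-free and $C_{2k}$-free graphs.

Two questions remain. The first is the correct dependence on $\eps$ in Theorem \ref{sep}: do $\eps n$ vertices and $O(d^*(G)^2/\eps)$ edges always suffice? The second concerns the constant in Theorem \ref{main}, which our proof makes very small. We do not know whether $f(s,t)\sqrt{\log t}/(t\sqrt s)$ tends to a limit as $s,t\to\infty$, or whether random graphs are asymptotically extremal.

\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon, Eigenvalues and expanders, {\em Combinatorica} 6 (1986), 83--96.

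\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, {\em J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{BCE} B. Bollob\'as, P. Catlin and P. Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, {\em European J. Combin.} 1 (1980), 195--199.

\bibitem{CLS} J. Conroy, H. Le and J. Spalding-Jamieson, $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, arXiv:2611.00663.

\bibitem{FKO} N. Fountoulakis, D. K\"uhn and D. Osthus, The order of the largest complete minor in a random graph, {\em Random Structures Algorithms} 33 (2008), 127--141.

\bibitem{Fre} G. N. Frederickson, Fast algorithms for shortest paths in planar graphs, with applications, {\em SIAM J. Comput.} 16 (1987), 1004--1022.

\bibitem{Kos} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, {\em Combinatorica} 4 (1984), 307--316.

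\bibitem{KN1} M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, {\em Int. Math. Res. Not.} (2021), no.~12, 8996--9015.

\bibitem{KN2} M. Krivelevich and R. Nenadov, Minors in small-set expanders, arXiv:2503.06826.

\bibitem{KS} M. Krivelevich and B. Sudakov, Minors in expanding graphs, {\em Geom. Funct. Anal.} 19 (2009), 294--331; arXiv:0707.0133.

\bibitem{LXZ} C. Li, L. Xu and B. Zhou, Large complete minors from a Cheeger condition, arXiv:2609.15414.

\bibitem{Lin} X. Lin, On separators in $K_h$-minor-free graphs, arXiv:2610.40270.

\bibitem{PRS} S. Plotkin, S. Rao and W. D. Smith, Shallow excluded minors and improved graph decompositions, {\em Proc. 5th ACM--SIAM Symposium on Discrete Algorithms} (1994), 462--470.

\bibitem{Tho} A. Thomason, An extremal function for contractions of graphs, {\em Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem{WY} X. Wang and D. Yang, Embedding dense minors via crux, arXiv:2610.39957.

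\end{thebibliography}
\end{document}
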